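\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ll}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\stp}{st}

\title[A Steep Extension Lemma and Density in Energy]{A Steep Extension Lemma,\\ with Applications to Density in Energy\\ on Metric Measure Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

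\begin{abstract}
We prove a Lorentzian counterpart of the theorem of Ambrosio, Gigli and Savar\'e on the density in energy of Lipschitz functions. On a metric measure spacetime with upper semicontinuous time separation, every Borel causal function is a uniform limit of causal functions whose local steepness converges almost everywhere to its maximal weak subslope. Consequently the definitions of the Lorentzian modulus of the differential by test plans, by relaxation, and by an inequality along every causal path all agree. No curvature bound, length property or local compactness is required. On locally compact spacetimes we also obtain an approximation, almost everywhere and in energy, by continuous steep time functions. The proofs combine a minimax argument with an extension lemma for a monotone family of time separations defined by finite causal chains.
\end{abstract}

\maketitle

\section{Introduction}

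\subsection{Metric measure spacetimes and causal functions}
Let $M$ be a Polish space, $\dd$ a distance inducing its topology, and $\mm$ a nonzero $\sigma$-finite Borel measure on $M$. We consider a \emph{time separation}
\[
\ell:M\times M\to\{-\infty\}\cup[0,\infty),
\]
and we write $x\le y$ if $\ell(x,y)\ge0$ and $x\ll y$ if $\ell(x,y)>0$. Our standing assumptions are that, for all $x,y,z\in M$,
\begin{subequations}\label{e:H}
\begin{gather}
\ell(x,x)=0,\qquad \ell(x,z)\ge\ell(x,y)+\ell(y,z),\qquad x\le y\le x\ \Rightarrow\ x=y,\label{e:Ha}\\
\text{the sets $I^+(x)=\{y:x\ll y\}$ and $I^-(x)=\{y:y\ll x\}$ are open,}\label{e:Hb}\\
\text{$\ell$ is upper semicontinuous.}\label{e:Hc}
\end{gather}
\end{subequations}
In particular $\le$ is a closed partial order. Conditions \eqref{e:Hb} and \eqref{e:Hc} hold whenever $\le$ is closed and $\max\{\ell,0\}$ is continuous. This is the case for smooth globally hyperbolic spacetimes, and for the globally hyperbolic Lorentzian length spaces used in synthetic Lorentzian geometry \cite{KS,CM}.

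A \emph{causal function} is an $\mm$-measurable $f:M\to\R$ such that $f(x)\le f(y)$ whenever $x\le y$. It is a \emph{time function} if it is continuous and this inequality is strict for $x\neq y$. It is \emph{steep} if $f(y)-f(x)\ge a\,\ell(x,y)$ for some $a>0$ and all $x,y$. The local version of the best constant $a$ is the \emph{steepness}
\begin{equation}\label{e:st}
\stp f(x)=\lim_{\rho\downarrow0}\ \inf\Big\{\frac{f(z)-f(y)}{\ell(y,z)}\ :\ y,z\in B_\rho(x),\ y\ll z\Big\}\in[0,\infty],
\end{equation}
with $\inf\emptyset=\infty$. The steepness is lower semicontinuous in $x$ and superadditive in $f$. It is the Lorentzian analogue of the asymptotic Lipschitz constant.

\subsection{Sobolev calculus in the two signatures}\label{ss:known}
On a metric measure space, the modulus of the differential of a function can be defined by relaxation, following Cheeger \cite{Ch}, by an inequality along almost every curve in the sense of modulus \cite{Sh}, or by test plans \cite{AGS1}. Ambrosio, Gigli and Savar\'e \cite{AGS1,AGS2} proved that these definitions agree without any doubling or Poincar\'e assumption. The central point is \emph{density in energy}: the minimal weak upper gradient of a Sobolev function is the limit of the asymptotic Lipschitz constants of suitable Lipschitz approximations. Other proofs were given by Savar\'e \cite{Sa} and Eriksson-Bique \cite{EB}.

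A Sobolev calculus in Lorentzian signature was introduced by Beran, Braun, Calisti, Gigli, McCann, Ohanyan, Rott and S\"amann \cite{B+}, who used it to prove a d'Alembert comparison theorem. It is based on test plans, as we now recall. A \emph{causal path} is a nondecreasing left-continuous map $\gamma:[0,1]\to M$; jumps are allowed. Its \emph{causal speed} is
\[
|\dot\gamma|(t)=\liminf_{h\downarrow0}\frac{\ell(\gamma_t,\gamma_{t+h})}{h}.
\]
This is a limit for almost every $t$ by \cite{B+}, but we do not need that fact. We give the set of causal paths the $\sigma$-algebra generated by the evaluations $e_t(\gamma)=\gamma_t$. A \emph{test plan} is a probability measure $\pi$ on this set with $(e_t)_\#\pi\le C\mm$ for some $C$ and all $t\in[0,1]$. A Borel function $G:M\to[0,\infty]$ is a \emph{weak subslope} of the causal function $f$ if
\begin{equation}\label{e:weak}
\int\big[f(\gamma_1)-f(\gamma_0)\big]\,d\pi(\gamma)\ \ge\ \iint_0^1G(\gamma_t)\,|\dot\gamma|(t)\,dt\,d\pi(\gamma)
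\qquad\text{for every test plan $\pi$.}
\end{equation}
Here and below $0\cdot\infty=0$. There is an $\mm$-a.e.\ largest weak subslope, the \emph{maximal weak subslope} $|df|$; see \cite{B+} and Remark~\ref{r:max}. The associated energies are $\frac1p\int|df|^p\,d\mm$, where $p<1$ and $p\ne0$.

It is easy to see that $\stp f\le|df|$ almost everywhere. The inequality can be strict on a set of positive measure, even in Minkowski space (Remark~\ref{r:cantor}). The problem of density in energy is the following.

\begin{question}\label{q:main}
Is $|df|$ the limit of $\stp f_n$ along some sequence of causal functions $f_n$ converging to $f$? Can the $f_n$ be taken to be steep time functions?
\end{question}

As far as we know, this has not been answered for metric measure spacetimes, even globally hyperbolic ones. The closest results that we know are the stability of weak subslopes and the computation of $|df|$ on smooth spacetimes in \cite{B+}, and the constructions of steep time functions on manifolds in \cite{Mi}.

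\subsection{Main results}
We answer the first part of Question~\ref{q:main} under \eqref{e:H} alone. For $p<0$ we set $0^p=\infty$ and $\infty^p=0$.

\begin{theorem}[Density in energy]\label{T:main}
Let $f$ be a Borel causal function. There are causal functions $f_n$ such that $f\le f_n\le f+2^{-n}$ on $M$ and
\begin{equation}\label{e:main}
\lim_{n\to\infty}\stp f_n=\lim_{n\to\infty}|df_n|=|df|\qquad\text{$\mm$-a.e.}
\end{equation}
Given $p<0$, they can be chosen so that moreover $\int(\stp f_n)^p\,d\mm\to\int|df|^p\,d\mm$.
\end{theorem}

For the second part we assume local compactness.

\begin{theorem}[Approximation by time functions]\label{T:time}
Assume that $M$ is locally compact, and let $f$ be a Borel causal function. There are steep time functions $f_n$ which converge to $f$ almost everywhere and satisfy \eqref{e:main}. If $f$ is continuous, the convergence can be made locally uniform. Given $p<0$ and a Borel set $E$ of finite measure, one can require in addition that $\int_E(\stp f_n)^p\,d\mm\to\int_E|df|^p\,d\mm$.
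\end{theorem}

The same construction shows that the three natural definitions of a subslope coincide.

\begin{theorem}[Equivalence of the definitions]\label{T:equiv}
Let $f$ be a Borel causal function and let $G:M\to[0,\infty]$ be Borel. The following are equivalent:
\begin{enumerate}
\item[(i)] $G$ is a weak subslope of $f$;
\item[(ii)] there are causal functions $f_n\to f$ almost everywhere with $\liminf_n\stp f_n\ge G$ almost everywhere;
\item[(iii)] there is an $\mm$-negligible Borel set $N$ such that \emph{every} causal path $\gamma$ satisfies
\[
f(\gamma_1)-f(\gamma_0)\ge\int_0^1(\one_{M\setminus N}G)(\gamma_t)\,|\dot\gamma|(t)\,dt .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[Relaxation]\label{c:relax}
For every $p<0$ and every Borel causal function $f$,
\[
\int|df|^p\,d\mm=\min\Big\{\liminf_{n\to\infty}\int(\stp f_n)^p\,d\mm\ :\ f_n\text{ causal},\ f_n\to f\ \text{ $\mm$-a.e.}\Big\}.
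\]
If $M$ is locally compact and $\mm$ is finite, the $f_n$ may be restricted to steep time functions.
\end{corollary}

\begin{remark}
For $0<p<1$ the energy is concave, and a recovery sequence has to satisfy $\liminf_n\int(\stp f_n)^p\,d\mm\ge\int|df|^p\,d\mm$. This follows from \eqref{e:main} by Fatou's lemma. We do not claim the opposite inequality for these exponents.
\end{remark}

\begin{remark}
In Theorems~\ref{T:main} and~\ref{T:equiv}, assumption \eqref{e:Hc} can be replaced by a local condition which holds in every smooth strongly causal spacetime (Theorem~\ref{T:local}). Some topological hypothesis is necessary: density in energy fails for a Borel time separation satisfying only \eqref{e:Ha} (Remark~\ref{r:fail}).
\end{remark}

\subsection{Strategy of the proof}
In positive signature, an exceptional family of curves is removed by adding to the upper gradient a small function whose integral along each of these curves is infinite. This is not possible here, since a subslope may only be decreased, and at most to zero. Cut-offs are not available either, because they destroy monotonicity. We proceed in three steps.

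First we fix a large compact set $K$. The paths in $K$ whose speed is bounded below form a compact space. From any probability measure on this space we produce test plans, by letting the paths jump over the set on which their average is singular. The minimax theorem then gives a continuous weight $\varphi$, close to a given weak subslope, which satisfies the subslope inequality along \emph{all} these paths up to a small additive error (\S\ref{s:plans}).

Next we define time separations $\ell_\delta$ by maximizing the $\varphi$-weighted length of finite causal chains, counting only steps of size less than $\delta$ which lie near $K$ (\S\ref{s:paths}). For small $\delta$, the function $f$ is steep for $\ell_\delta$ up to an additive error, uniformly on $M$ (Theorem~\ref{T:conv}).

Finally McShane's formula removes the error. In the locally compact case, Nachbin's separation theorem in $M\times\R$ allows us to obtain continuity at the same time (Theorem~\ref{T:ext}). The main results are deduced in \S\ref{s:appl}.

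Several of these devices have precedents. Approximation by discrete chains is used in \cite{Ch,EB}, and minimax duality between weights and plans in \cite{ADS,Sa}. Since causal paths may jump, the closest metric analogue is the calculus along curve fragments of Bate, Eriksson-Bique and Soultanis \cite{BES}; see also \cite{AM}. A monotone family of distances is combined with McShane's extension in \cite{CC}, and McShane's formula for steep functions appears in \cite{B+}. The representation of a semicontinuous cost by continuous potentials goes back to Levin and Milyutin \cite{LM}, and the passage from steep functions on $M$ to monotone functions on $M\times\R$ is Minguzzi's product trick \cite{Mi}.

\section{Causal paths, chains, and a monotone family of time separations}\label{s:paths}

We will often use the following consequence of \eqref{e:H}: \emph{every monotone sequence in a compact subset of $M$ converges}. Indeed, the order is closed, so any two cluster points $x,y$ satisfy $x\le y\le x$.

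\subsection{Two elementary properties of weak subslopes}
The two lemmas in this subsection are variants of results in \cite{B+}. We include their short proofs. Note that the integrand in \eqref{e:weak} is measurable: the map $(\gamma,t)\mapsto\gamma_t$ is measurable by left continuity, and by monotonicity in $h$ the speed can be computed along $h=1/k$. Note also that changing $G$ on an $\mm$-negligible set does not affect \eqref{e:weak}.

\begin{lemma}\label{l:st}
For every causal function $f$ and every causal path $\gamma$,
\[
f(\gamma_1)-f(\gamma_0)\ge\int_0^1\stp f(\gamma_t)\,|\dot\gamma|(t)\,dt .
\]
In particular $\stp f$ is a weak subslope of $f$.
\end{lemma}

\begin{proof}
A left-continuous map into a metric space has at most countably many discontinuities. The nondecreasing function $f\circ\gamma$ is differentiable almost everywhere, and the integral of its derivative is at most $f(\gamma_1)-f(\gamma_0)$. Let $t$ be a point where $\gamma$ is continuous, $f\circ\gamma$ is differentiable and $|\dot\gamma|(t)>0$. Then $\gamma_t\ll\gamma_{t+h}$ for $h>0$. Taking $y=\gamma_t$ and $z=\gamma_{t+h}$ in \eqref{e:st} gives $(f\circ\gamma)'(t)\ge\stp f(\gamma_t)|\dot\gamma|(t)$.
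\end{proof}

\begin{lemma}\label{l:stab}
Let $f_n,f$ be causal functions with $f_n\to f$ almost everywhere, and let $G_n$ be a weak subslope of $f_n$. If $G_n\to G$ weakly$^*$ in $L^\infty(\mm)$, then $G$ is a weak subslope of $f$.
\end{lemma}

\begin{proof}
Let $\pi$ be a test plan. Then $f_n\circ e_i\to f\circ e_i$ holds $\pi$-a.e.\ for $i=0,1$. By Egorov's theorem the convergence is uniform on sets $\Gamma$ which increase to a set of full measure. The normalized restriction of $\pi$ to $\Gamma$ is a test plan, so for every $R>0$
\[
\int_\Gamma\big[f_n(\gamma_1)-f_n(\gamma_0)\big]\,d\pi\ge\int_\Gamma\int_0^1G_n(\gamma_t)\min\{|\dot\gamma|(t),R\}\,dt\,d\pi .
\]
The right hand side is the integral of $G_n$ against a fixed finite measure which is absolutely continuous with respect to $\mm$. We let $n\to\infty$, and then let $R$ and $\Gamma$ increase.
\end{proof}

\subsection{Compactness of timelike paths}

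\begin{definition}\label{d:timelike}
A \emph{timelike path} in a compact set $K\subset M$ is a pair $(\sigma,T)$, where $T>0$ and $\sigma:(0,1)\to K$ is left-continuous and satisfies
\begin{equation}\label{e:timelike}
\ell(\sigma_s,\sigma_t)\ge T(t-s)\qquad\text{for $0<s<t<1$.}
\end{equation}
For a causal function $f$ and a nondecreasing map $\sigma:(0,1)\to M$ we set
\[
V_f(\sigma)=\sup_{s<t}\big[f(\sigma_t)-f(\sigma_s)\big].
\]
\end{definition}

The next lemma is a version of Helly's theorem. Its last assertion requires no continuity of $f$.

\begin{lemma}\label{l:helly}
Let $K$ be compact and $T>0$. Let $\sigma^n:(0,1)\to M$ be nondecreasing maps such that
\[
\sup_t\dd(\sigma^n_t,K)\to0,\qquad\liminf_{n\to\infty}\ell(\sigma^n_s,\sigma^n_t)\ge T(t-s)\quad\text{for all $s<t$.}
\]
Then there are a timelike path $(\sigma,T)$ in $K$ and a subsequence along which $\sigma^n_t\to\sigma_t$ for all but countably many $t$. Along this subsequence, $V_f(\sigma)\le\liminf_nV_f(\sigma^n)$ for every causal function $f$.
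\end{lemma}

\begin{proof}
By a diagonal argument we may assume that $\sigma^n_q\to z_q\in K$ for every rational $q\in(0,1)$. By \eqref{e:Hc} we have $\ell(z_q,z_{q'})\ge T(q'-q)$ for $q<q'$. Since monotone sequences in $K$ converge, the limits
\[
\sigma_t=\lim_{q\uparrow t}z_q,\qquad\sigma_t^+=\lim_{q\downarrow t}z_q
\]
exist for every $t$, and $\sigma$ is left-continuous. For $s<q<q'<t$ we have $\sigma_s\le z_q\le z_{q'}\le\sigma_t$, and \eqref{e:timelike} follows from the reverse triangle inequality.

The existence of one-sided limits implies that, for each $\rho>0$, the set $\{t:\dd(\sigma_t,\sigma^+_t)\ge\rho\}$ has no accumulation point in $(0,1)$. Hence $\sigma_t=\sigma_t^+$ outside a countable set $D$. Let $t\notin D$. The sequence $\sigma^n_t$ is relatively compact, and each of its cluster points $x$ satisfies $z_q\le x\le z_{q'}$ for $q<t<q'$. Thus $\sigma_t\le x\le\sigma_t$, and so $\sigma^n_t\to\sigma_t$.

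Finally let $s<t$, and choose $s'<s$ and $t'>t$ outside $D$. By \eqref{e:timelike} we have $\sigma_{s'}\in I^-(\sigma_s)$ and $\sigma_{t'}\in I^+(\sigma_t)$. These sets are open, so $\sigma^n_{s'}\le\sigma_s\le\sigma_t\le\sigma^n_{t'}$ for large $n$. Therefore $f(\sigma_t)-f(\sigma_s)\le V_f(\sigma^n)$ for large $n$.
\end{proof}

For $T_0>0$ let $\PP(K,T_0)$ be the set of timelike paths in $K$ with $T\ge T_0$, endowed with the distance
\[
|T-T'|+\int_0^1\dd(\sigma_t,\sigma'_t)\,dt .
\]
Every such path has $T\le\max_{K\times K}\ell$. Lemma~\ref{l:helly} therefore shows that \emph{$\PP(K,T_0)$ is compact and $V_f$ is lower semicontinuous on it}. The map $(\sigma,T,t)\mapsto\sigma_t$ is Borel, because for $\chi\in C(K)$ the function $\chi(\sigma_t)$ is the limit as $h\downarrow0$ of the continuous functions $\frac1{ht}\int_{(1-h)t}^t\chi(\sigma_s)\,ds$.

\subsection{A family of time separations}

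\begin{definition}\label{d:ldelta}
Let $K\subset M$ be compact and nonempty, let $\varphi:M\to[0,\infty)$ be bounded and continuous, and let $\delta>0$. Set
\[
\psi_\delta(x,y)=\varphi(x)\Big(1-\frac{\dd(x,y)+\dd(x,K)}{\delta}\Big)^+ .
\]
The \emph{weight} of a chain $z_0\le z_1\le\dots\le z_k$ is $\sum_{i=1}^k\psi_\delta(z_{i-1},z_i)\,\ell(z_{i-1},z_i)$. We let $\ell_\delta(x,y)$ be the supremum of the weights of the chains with $z_0=x$ and $z_k=y$, with $\sup\emptyset=-\infty$.
\end{definition}

The function $\ell_\delta$ decreases as $\delta\downarrow0$. It satisfies \eqref{e:Ha}, and $0\le\ell_\delta(x,y)\le\|\varphi\|_\infty\,\ell(x,y)$ for $x\le y$.

Given a function $c$ on $M\times M$, we call $g$ \emph{$c$-steep} if $g(y)-g(x)\ge c(x,y)$ for all $x,y$. An $\ell_\delta$-steep function is nondecreasing, and it satisfies $g(z)-g(y)\ge\psi_\delta(y,z)\ell(y,z)$ for $y\le z$. Since $\psi_\delta$ is continuous and $\psi_\delta(x,x)=\varphi(x)$ on $K$, we get
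\begin{equation}\label{e:steepK}
\text{$g$ is $\ell_\delta$-steep}\quad\Longrightarrow\quad\stp g\ge\varphi\ \text{ on $K$.}
\end{equation}

\begin{lemma}\label{l:usc}
If $M$ is locally compact, then $\ell_\delta$ is upper semicontinuous for all small $\delta$.
\end{lemma}

\begin{proof}
Take $\delta$ so small that $\{\dd(\cdot,K)\le\delta\}$ is compact, and let $S$ be any compact set containing it. It suffices to prove upper semicontinuity on $S\times S$. Since $\psi_\delta$ vanishes outside $S\times S$, deleting from a chain its points outside $S$ does not decrease its weight. So we only consider chains in $S$.

Let $\ell_\delta^k$ be the supremum of the weights over chains in $S$ with $k$ steps, repetitions being allowed. The function equal to $\psi_\delta\ell$ on the closed set $\{x\le y\}$ and to $-\infty$ elsewhere is upper semicontinuous. By compactness so is $\ell_\delta^k$. It remains to show that $\ell^k_\delta\to\ell_\delta$ uniformly on $\{x\le y\}\cap(S\times S)$.

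Fix $\rho>0$. There is $k_0$ such that every chain in $S$ whose consecutive points have distance at least $\rho$ has at most $k_0$ steps. Otherwise a diagonal argument would produce a nondecreasing sequence in $S$ which does not converge.

Given a chain $z_0\le\dots\le z_k$ in $S$, set $i_0=0$, and let $i_{j+1}$ be the first index $i>i_j$ with $\dd(z_i,z_{i_j})\ge\rho$, as long as there is one. This splits the chain into at most $k_0+1$ blocks of consecutive points, starting at the points $z_{i_j}$ and having diameter at most $2\rho$. Let $\omega$ be a modulus of continuity of $\psi_\delta$ on $S\times S$ for the maximum distance. By the reverse triangle inequality, a block with first point $a$ and last point $b$ has weight at most $(\psi_\delta(a,b)+\omega(2\rho))\,\ell(a,b)$. If we keep only the first and the last point of each block, we therefore lose at most $\omega(2\rho)\ell(z_0,z_k)$. Hence
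\[
\ell_\delta^{2k_0+1}\le\ell_\delta\le\ell_\delta^{2k_0+1}+\omega(2\rho)\max_{S\times S}\ell\qquad\text{on $S\times S$.}\qedhere
\]
\end{proof}

\section{From test plans to all timelike paths}\label{s:plans}

In this section $f$ is a causal function, and $K$ is a compact set of finite measure on which $f$ is bounded. To a Borel probability measure $P$ on $\PP(K,T_0)$ we associate the finite measure $\nu_P$ on $K$ given by
\[
\nu_P(A)=\int T\,\Ll^1(\{t:\sigma_t\in A\})\,dP(\sigma,T).
\]
Let $\nu_P=\nu_P^a+\nu_P^s$ be its Lebesgue decomposition with respect to $\mm$. Although $P$ need not be a test plan, weak subslopes are controlled on the absolutely continuous part.

\begin{lemma}\label{l:plan}
If $G$ is a weak subslope of $f$, then $\displaystyle\int G\,d\nu^a_P\le\int V_f(\sigma)\,dP(\sigma,T)$.
\end{lemma}

\begin{proof}
The measure $\nu_P^a$ is the increasing limit of restrictions $\nu_P|_A$ to Borel sets $A$, each of which satisfies $\nu_P|_A\le C\mm$ for some $C$. It therefore suffices to bound $\int_AG\,d\nu_P$ for one such set.

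\medskip\noindent\underline{\sc Step 1}: \emph{Removing the time spent outside $A$.} For $(\sigma,T)\in\PP(K,T_0)$ set
\[
\theta(t)=T\,\Ll^1(\{s\in(0,t):\sigma_s\in A\}),\qquad L=\theta(1),
\]
and for $0<r<L$ define
\[
\tau(r)=\min\{t:\theta(t)\ge r\}\in(0,1),\qquad\eta_r=\sigma_{\tau(r)} .
\]
These are Borel functions of $(\sigma,T,r)$, because $\tau(r)\le t$ if and only if $\theta(t)\ge r$. The function $\tau$ is increasing and left-continuous, so $\eta$ is left-continuous. Since $\theta$ is $T$-Lipschitz and $\theta(\tau(r))=r$, inequality \eqref{e:timelike} gives
\begin{equation}\label{e:eta}
\ell(\eta_r,\eta_{r'})\ge T(\tau(r')-\tau(r))\ge r'-r\qquad\text{for $0<r<r'<L$.}
\end{equation}
The image of $\Ll^1|_{(0,L)}$ under $\tau$ is $\theta'(t)\,dt=T\one_A(\sigma_t)\,dt$. Consequently, for every Borel $\chi\ge0$,
\begin{equation}\label{e:push}
\iint_0^L\chi(\eta_r)\,dr\,dP=\int_A\chi\,d\nu_P .
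\end{equation}

\medskip\noindent\underline{\sc Step 2}: \emph{Averaging over windows.} For $h>0$ let $W_h=\{(\sigma,T,r):0<r<L-h\}$. To a point of $W_h$ we associate the causal path
\[
\gamma_t=\eta_{r+th},\qquad t\in[0,1].
\]
Its speed is at least $h$, by \eqref{e:eta}. Let $\pi_h$ be the image of the finite measure $(P\otimes\Ll^1)|_{W_h}$ under this map. By \eqref{e:push} we have $(e_t)_\#\pi_h\le\nu_P|_A\le C\mm$ for every $t\in[0,1]$. Hence $\pi_h$ is zero or a multiple of a test plan, and \eqref{e:weak} yields
\[
h\int_{\{L>2h\}}\int_h^{L-h}G(\eta_r)\,dr\,dP\le\int_{\{L>h\}}\int_0^{L-h}\big[f(\eta_{r+h})-f(\eta_r)\big]\,dr\,dP .
\]
The inner integral on the right equals $\int_{L-h}^Lf(\eta_r)\,dr-\int_0^hf(\eta_r)\,dr$, which is at most $hV_f(\sigma)$. We divide by $h$ and let $h\downarrow0$. By monotone convergence and \eqref{e:push} we obtain $\int_AG\,d\nu_P\le\int V_f\,dP$.
\end{proof}

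We use the minimax theorem in the following form \cite{Si}. Let $X$ and $Y$ be convex subsets of topological vector spaces, with $Y$ compact. Let $J:X\times Y\to\R$ be convex and lower semicontinuous in the first variable, and concave and upper semicontinuous in the second. Then $\inf_X\max_YJ=\max_Y\inf_XJ$.

\begin{theorem}\label{T:weight}
Let $G$ be a weak subslope of $f$ whose restriction to $K$ is finite and continuous, and let $\eps>0$. There is $\varphi\in C(K)$ such that
\begin{equation}\label{e:Phi}
0\le\varphi\le G\ \text{ on $K$},\qquad\int_K(G-\varphi)\,d\mm\le\eps,
\end{equation}
and
\begin{equation}\label{e:all}
T\int_0^1\varphi(\sigma_t)\,dt\le V_f(\sigma)+\eps\qquad\text{for every timelike path $(\sigma,T)$ in $K$.}
\end{equation}
\end{theorem}

\begin{proof}
Let $X$ be the convex set of the functions $\varphi\in C(K)$ satisfying \eqref{e:Phi}. Choose $T_0>0$ with $T_0\max_KG\le\eps$. Every $\varphi\in X$ satisfies \eqref{e:all} for $T<T_0$, so we may assume that $\PP(K,T_0)$ is nonempty. Let $Y$ be the weakly$^*$ compact set of Borel probability measures on $\PP(K,T_0)$, and let
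\[
J(\varphi,P)=\int\varphi\,d\nu_P-\int V_f\,dP=\int\Big[T\int_0^1\varphi(\sigma_t)\,dt-V_f(\sigma)\Big]\,dP(\sigma,T).
\]
This function is affine in each variable and continuous in $\varphi$. It is upper semicontinuous in $P$, since the expression in brackets is bounded and upper semicontinuous.

Fix $P\in Y$ and $\kappa>0$. Choose a compact set $Z\subset K$ with $\mm(Z)=0$ and $\nu_P^s(K\setminus Z)\le\kappa$. The functions $\varphi_k=G\min\{1,k\,\dd(\cdot,Z)\}$ converge to $G$ on $K\setminus Z$, and so they belong to $X$ for large $k$. They vanish on $Z$. By Lemma~\ref{l:plan},
\[
J(\varphi_k,P)\le\int G\,d\nu_P^a+\kappa\max_KG-\int V_f\,dP\le\kappa\max_KG .
\]
Thus $\inf_XJ(\cdot,P)\le0$ for every $P$. By the minimax theorem there is $\varphi\in X$ with $J(\varphi,P)\le\eps$ for all $P\in Y$. Taking Dirac masses for $P$ gives \eqref{e:all}.
\end{proof}

\section{The steep extension lemma}

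\subsection{Passing to the limit in the time separations}
Condition \eqref{e:all} only involves paths contained in $K$. We now show that it controls $\ell_\delta$ on the whole space.

\begin{theorem}\label{T:conv}
Let $K$ and $\varphi$ be as in Definition~\ref{d:ldelta}, let $\eps>0$, and let $f$ be a causal function satisfying \eqref{e:all}. Then for all sufficiently small $\delta>0$
\begin{equation}\label{e:conv}
\ell_\delta(x,y)\le f(y)-f(x)+2\eps\qquad\text{for all $x,y\in M$.}
\end{equation}
\end{theorem}

\begin{proof}
Suppose not. Then there are $\delta_n\downarrow0$ and chains from $x^n$ to $y^n$ whose weight for $\psi_{\delta_n}$ exceeds $f(y^n)-f(x^n)+2\eps$. In particular these weights exceed $2\eps$. Let $(a_i,b_i)$, $i=1,\dots,k$, be the steps of the $n$-th chain which have positive weight; we omit the index $n$. Then
\[
x^n\le a_1\ll b_1\le a_2\ll\dots\ll b_k\le y^n,\qquad\dd(a_i,b_i)+\dd(a_i,K)<\delta_n .
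\]
Set
\[
T_n=\sum_{i=1}^k\ell(a_i,b_i),\qquad\lambda_n=\max_i\ell(a_i,b_i).
\]
The function $\ell$ is upper semicontinuous and vanishes on the diagonal, and $K$ is compact. Hence $\lambda_n\to0$. Moreover $2\eps/\|\varphi\|_\infty\le T_n\le\ell(a_1,b_k)$, and the upper limit of the last term is at most $\max_{K\times K}\ell$. We may therefore assume that $T_n\to T\in(0,\infty)$.

Define $0=t_0<\dots<t_k=1$ by $t_i-t_{i-1}=\ell(a_i,b_i)/T_n$, and let $\sigma^n_t=a_i$ for $t\in(t_{i-1},t_i]$. If $s<t$, with $s\in(t_{i-1},t_i]$ and $t\in(t_{j-1},t_j]$, the reverse triangle inequality gives
\[
\ell(\sigma^n_s,\sigma^n_t)=\ell(a_i,a_j)\ge T_n(t_{j-1}-t_{i-1})\ge T_n(t-s)-\lambda_n .
\]
Thus Lemma~\ref{l:helly} applies and provides a limit timelike path $(\sigma,T)$ in $K$. Since $\psi_{\delta_n}(a_i,b_i)\le\varphi(a_i)$ and $f$ is causal,
\[
T_n\int_0^1\varphi(\sigma^n_t)\,dt=\sum_{i=1}^k\varphi(a_i)\ell(a_i,b_i)>f(y^n)-f(x^n)+2\eps\ge V_f(\sigma^n)+2\eps .
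\]
By dominated convergence and the last assertion of Lemma~\ref{l:helly}, we obtain $T\int_0^1\varphi(\sigma_t)\,dt\ge V_f(\sigma)+2\eps$. This contradicts \eqref{e:all}.
\end{proof}

\subsection{The extension}
The next result corrects a function which is steep up to an additive error. Its second part is in the spirit of \cite{LM,Mi}, and we give a proof of the form that we need. We use Nachbin's separation theorem \cite{Na}. Let $X$ be a compact Hausdorff space with a closed partial order, and let $A$ be a closed increasing set disjoint from a closed decreasing set $B$. Then there is a continuous nondecreasing $U:X\to[0,1]$ with $U=1$ on $A$ and $U=0$ on $B$.

\begin{theorem}[Steep extension]\label{T:ext}
Let $c:M\times M\to\{-\infty\}\cup[0,\infty)$ vanish on the diagonal and satisfy the reverse triangle inequality. Assume that $c(x,y)\ge0$ if and only if $x\le y$. Let $\eps>0$, let $D\subset M$ be nonempty, and let $f:D\to\R$ satisfy
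\[
c(x,y)\le f(y)-f(x)+\eps\qquad\text{for all $x,y\in D$.}
\]
\begin{enumerate}
\item[(a)] If $D=M$, then $g(y)=\sup_x\,[f(x)+c(x,y)]$ is $c$-steep and $f\le g\le f+\eps$.
\item[(b)] Suppose that $M$ is locally compact, $c$ is upper semicontinuous, $D$ is compact and $f$ is continuous. Then there is a continuous $c$-steep function $g:M\to\R$ with $f\le g\le f+3\eps$ on $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (a), the choice $x=y$ gives $g\ge f$, and the hypothesis gives $g\le f+\eps$. The reverse triangle inequality gives $g(z)\ge g(y)+c(y,z)$. We turn to (b).

\medskip\noindent\underline{\sc Step 1}: \emph{If $M$ is compact, then \textup{(b)} holds with $2\eps$ in place of $3\eps$.} Let $C=\max c$ and $R>\max_D|f|+C+2\eps$. Define
\[
f^-=\begin{cases}f&\text{on $D$,}\\-R&\text{on $M\setminus D$,}\end{cases}
\qquad\qquad
f^+=\begin{cases}f+2\eps&\text{on $D$,}\\R&\text{on $M\setminus D$.}\end{cases}
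\]
Then $f^-$ is upper semicontinuous, $f^+$ is lower semicontinuous, and $f^-(x)+c(x,z)<f^+(z)$ for all $x,z\in M$. By compactness, the two McShane envelopes
\[
g^-(y)=\max_x\,[f^-(x)+c(x,y)],\qquad g^+(y)=\min_z\,[f^+(z)-c(y,z)]
\]
are respectively upper and lower semicontinuous. By the reverse triangle inequality they are $c$-steep, and
\[
-R\le f^-\le g^-<g^+\le f^+\le R .
\]

On $X=M\times[-R,R+C]$ define
\[
(x,a)\preceq(y,b)\quad\Longleftrightarrow\quad b\le a+c(x,y).
\]
This is a closed partial order. The sets $A=\{(x,a):a\le g^-(x)\}$ and $B=\{(x,a):a\ge g^+(x)\}$ are closed and disjoint. Since $g^\pm$ are $c$-steep, $A$ is increasing and $B$ is decreasing. Let $U$ be given by Nachbin's theorem, and set
\[
g(x)=-R+\int_{-R}^RU(x,a)\,da .
\]
Then $g$ is continuous and $g^-\le g\le g^+$.

Let $x\le y$ and $c_0=c(x,y)\in[0,C]$. We have $U(x,a)\le U(y,a+c_0)$ for $|a|\le R$. Moreover $U(y,b)=0$ for $b\ge R$, and $U(y,b)=1$ for $b\le-R+c_0$, because $g^-(y)\ge f^-(x)+c_0\ge-R+c_0$. Therefore
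\[
g(x)\le-R+\int_{-R+c_0}^{R+c_0}U(y,b)\,db=g(y)-c_0 ,
\]
so that $g$ is $c$-steep.

\medskip\noindent\underline{\sc Step 2}: \emph{The general case.} Choose compact sets $M_k\supset D$, $k\ge1$, whose union is $M$ and such that each is contained in the interior of the next. Step~1 gives a continuous $c$-steep function $g_1$ on $M_1$ with $f\le g_1\le f+2\eps$ on $D$. Applying Step~1 repeatedly, we obtain continuous $c$-steep functions $g_{k+1}$ on $M_{k+1}$ with $g_k\le g_{k+1}\le g_k+2^{-k}\eps$ on $M_k$. They converge locally uniformly to a function $g$ with the required properties.
\end{proof}

\begin{corollary}\label{c:h}
If $M$ is locally compact, there is an $\ell$-steep time function $h$.
\end{corollary}

\begin{proof}
Theorem~\ref{T:ext}(b), with $c=\ell$ and $D$ a single point, gives a continuous $\ell$-steep function $h_0$. If $x\not\le y$, apply it with $D=\{x,y\}$, $f(y)=0$ and $f(x)$ large. This gives a continuous causal function $u$ with $u(x)>u(y)$. The last condition is open in $(x,y)$. By Lindel\"of's theorem there are continuous causal functions $u_k$, $k\ge1$, such that $x\not\le y$ implies $u_k(x)>u_k(y)$ for some $k$. If $y\le x$ and $y\ne x$, then $x\not\le y$. Hence $h=h_0+\sum_k2^{-k}\arctan u_k$ is an $\ell$-steep time function.
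\end{proof}

\section{Applications to density in energy}\label{s:appl}

\subsection{Proofs of the main results}
We first assemble the results of the previous sections.

\begin{lemma}\label{l:approx}
Let $G$ be a weak subslope of the Borel causal function $f$.
\begin{enumerate}
\item[(a)] There are causal functions $g_n$ such that $f\le g_n\le f+2^{-n}$ on $M$ and $\liminf_n\stp g_n\ge G$ almost everywhere.
\item[(b)] If $M$ is locally compact, there are continuous causal functions $g_n$ such that $g_n\to f$ and $\liminf_n\stp g_n\ge G$ almost everywhere. If $f$ is continuous, they can be chosen to converge locally uniformly.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lusin's theorem, almost all of $M$ is covered by countably many disjoint compact sets of finite measure on each of which $f$ and $\arctan G$ are continuous. Let $K_n$ be the union of the first $n$ of them.

We apply Theorem~\ref{T:weight} to $K_n$ and $\min\{G,n\}$, with $\eps=2^{-n-1}$. We extend the resulting function to a bounded continuous function $\varphi_n\ge0$ on $M$. By \eqref{e:Phi}, the nonnegative functions $\one_{K_n}(\min\{G,n\}-\varphi_n)$ have summable integrals. Hence $\one_{K_n}\varphi_n\to G$ almost everywhere.

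Let $c_n$ be the time separation $\ell_\delta$ associated with $K_n$ and $\varphi_n$. By Theorem~\ref{T:conv}, we can take $\delta$ so small that
\begin{equation}\label{e:cn}
c_n(x,y)\le f(y)-f(x)+2^{-n}\qquad\text{for all $x,y\in M$.}
\end{equation}
By \eqref{e:steepK}, any sequence of $c_n$-steep functions $g_n$ satisfies $\liminf_n\stp g_n\ge G$ almost everywhere.

For (a) we apply Theorem~\ref{T:ext}(a). Each set $\{g_n>t\}$ is a countable union of projections of Borel sets of finite chains. It is therefore analytic, and $g_n$ is $\mm$-measurable.

For (b) we decrease $\delta$ so that $c_n$ is upper semicontinuous, using Lemma~\ref{l:usc}. Theorem~\ref{T:ext}(b) with $D=K_n$ gives continuous functions with $|g_n-f|\le3\cdot2^{-n}$ on $K_n$. If $f$ is continuous, we take instead $D=K_n\cup M_n$, where $M_n$ are increasing compact sets whose interiors cover $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:equiv}]
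Assume (i), and let $g_n$ be given by Lemma~\ref{l:approx}(a). This proves (ii). The Borel set $N=\{\liminf_n\stp g_n<G\}$ is negligible. Since $g_n\to f$ everywhere, Lemma~\ref{l:st} and Fatou's lemma give (iii).

Conversely, (iii) implies (i) by integration, because the marginals of a test plan vanish on $N$. Finally assume (ii). For each $k$, the weak subslopes $\min\{\stp f_n,G,k\}$ of $f_n$ are uniformly bounded and converge almost everywhere to $\min\{G,k\}$. By Lemma~\ref{l:stab} the limit is a weak subslope of $f$, and (i) follows as $k\to\infty$.
\end{proof}

\begin{remark}\label{r:max}
So far we have not used the existence of $|df|$, and it can be recovered in our setting as follows. A test plan remains a test plan after restriction to a set of paths of positive measure or to a subinterval of times, up to normalization. Hence \eqref{e:weak} is equivalent to the inequality $(f\circ\gamma)'(t)\ge G(\gamma_t)|\dot\gamma|(t)$ holding $\pi\otimes\Ll^1$-a.e.\ for every test plan $\pi$. This condition is stable under countable suprema. Since $\mm$ is $\sigma$-finite, the essential supremum of all weak subslopes is a weak subslope.
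\end{remark}

The lower bound on the steepness in Lemma~\ref{l:approx} already forces convergence.

\begin{lemma}\label{l:upper}
Let $f_n,f$ be causal functions such that $f_n\to f$ and $\liminf_n\stp f_n\ge|df|$ almost everywhere. Then \eqref{e:main} holds along a subsequence.
\end{lemma}

\begin{proof}
Since $\stp f_n\le|df_n|$ almost everywhere, it suffices to find a subsequence along which $|df_n|\to|df|$ almost everywhere on $\{|df|<\infty\}$. Let $\mm'$ be a probability measure with the same null sets as $\mm$. Fix $k$, and set
\[
A=\{|df|\le k\},\qquad G_n=\one_A\min\{|df_n|,k+1\}.
\]
By Lemma~\ref{l:stab}, every weak$^*$ limit of a subsequence of $G_n$ is at most $|df|$. Hence
\[
\limsup_{n\to\infty}\int_A(G_n-|df|)\,d\mm'\le0 .
\]
The negative part of the integrand is bounded and tends to zero almost everywhere. Therefore $G_n\to|df|$ in $L^1(A,\mm')$, and so $|df_n|\to|df|$ in $\mm'$-measure on $A$. A diagonal argument in $k$ concludes the proof.
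\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $g_j$ be given by Lemma~\ref{l:approx}(a) with $G=|df|$. By Lemma~\ref{l:upper} a subsequence satisfies \eqref{e:main}, which proves the first assertion.

Let $p<0$ and $\mathcal E=\int|df|^p\,d\mm$. By Fatou's lemma, \eqref{e:main} implies $\liminf_n\int(\stp f_n)^p\,d\mm\ge\mathcal E$. We may thus assume that $\mathcal E<\infty$, and we need to obtain the opposite inequality.

Fix a positive function $w$ with $\int w\,d\mm=1$. For $n\ge2$ let $\theta=1/n$ and
\[
H=(|df|^p+\theta w)^{1/p}.
\]
Then $0<H<|df|$ almost everywhere and $\int H^p\,d\mm=\mathcal E+\theta$. The sets
\[
A_j=\{\stp g_i\ge H\text{ for all $i\ge j$}\}
\]
increase to a set of full measure. Let $a_0=1-\theta$ and $a_k=2^{-k}\theta$ for $k\ge1$. Choose $n\le j_0<j_1<\dots$ so that
\[
a_k^p\int_{M\setminus A_{j_{k-1}}}H^p\,d\mm\le2^{-k}\theta\qquad\text{for $k\ge1$,}
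\]
and define $f_n=\sum_{k\ge0}a_kg_{j_k}$. This is a causal function with $f\le f_n\le f+2^{-n}$. All the summands are causal, so $\stp f_n\ge a_k\stp g_{j_k}$ for every $k$. In particular $\stp f_n\ge a_kH$ on $A_{j_k}$, whence
\[
\int(\stp f_n)^p\,d\mm\le a_0^p\int_{A_{j_0}}H^p\,d\mm+\sum_{k\ge1}a_k^p\int_{A_{j_k}\setminus A_{j_{k-1}}}H^p\,d\mm\le(1-\theta)^p(\mathcal E+\theta)+\theta .
\]
The right hand side tends to $\mathcal E$ as $n\to\infty$. The case $k=0$ also shows that $\liminf_n\stp f_n\ge|df|$ almost everywhere. By Lemma~\ref{l:upper}, a subsequence of $f_n$ has all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:time}]
Let $g_j$ be given by Lemma~\ref{l:approx}(b) with $G=|df|$, and let $h$ be given by Corollary~\ref{c:h}. For fixed $n$, the functions $(\stp g_j+1/n)^p$ are bounded uniformly in $j$. Their upper limit is at most $|df|^p$ almost everywhere. Since $\mm(E)<\infty$, there is $j_n\ge n$ such that
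\[
\int_E\big(\stp g_{j_n}+\tfrac1n\big)^p\,d\mm\le\int_E|df|^p\,d\mm+\tfrac1n .
\]
The function $f_n=g_{j_n}+h/n$ is a steep time function, and $\stp f_n\ge\stp g_{j_n}+1/n$. The sequence $f_n$ converges to $f$ in the same sense as $g_j$. By Lemma~\ref{l:upper} a subsequence satisfies \eqref{e:main}. Along it the integrals over $E$ converge, by the last display and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:relax}]
Theorems~\ref{T:main} and~\ref{T:time} provide sequences which attain the value $\int|df|^p\,d\mm$. Conversely, let $f_n\to f$ almost everywhere, and pass to a subsequence along which $\int(\stp f_n)^p\,d\mm$ tends to its lower limit $\Lambda$. Fix $k>0$ and a Borel set $E$ of finite measure. Along a further subsequence, $G_n=\min\{\stp f_n,k\}$ converges weakly$^*$ to some $G$, and $G\le|df|$ by Lemmas~\ref{l:st} and~\ref{l:stab}. The function $s\mapsto s^p$ is decreasing, convex and lower semicontinuous on $[0,k]$. Hence
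\[
\int_E|df|^p\,d\mm\le\int_EG^p\,d\mm\le\liminf_{n\to\infty}\int_EG_n^p\,d\mm\le\Lambda+k^p\,\mm(E).
\]
We let $k\to\infty$, and then let $E$ increase to $M$.
\end{proof}

\subsection{Strongly causal spacetimes}
A set $U$ is \emph{causally convex} if $x\le z\le y$ and $x,y\in U$ imply $z\in U$. In the next statement $\ell$ may take the value $+\infty$, with the convention $\infty-\infty=-\infty$, and the order need not be closed.

\begin{theorem}\label{T:local}
Assume that $\ell$ is Borel and satisfies \eqref{e:Ha} and \eqref{e:Hb}. Assume also that every point has arbitrarily small open causally convex neighborhoods $U$ such that, on $U\times U$, the function $\ell$ is upper semicontinuous and smaller than $+\infty$. Then the conclusions of Theorems~\ref{T:main} and~\ref{T:equiv} hold.
\end{theorem}

\begin{proof}
The proofs of these theorems use \eqref{e:Hc} only to find, for $K=K_n$, a function $\varphi$ and a number $\delta$ satisfying \eqref{e:Phi} and \eqref{e:conv}. We show how to find them under the present assumptions.

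In Lemma~\ref{l:approx} we can choose the compact sets so that $K$ is a finite disjoint union of nonempty compact sets $K^j$, each contained in a neighborhood $U^j$ as in the statement. Each $U^j$ is a Polish space on which \eqref{e:H} holds. Weak subslopes on $M$ restrict to weak subslopes on $U^j$, since a test plan on $U^j$ is a test plan on $M$.

Cover each $K^j$ by finitely many open causally convex sets $V\subset U^j$ which have positive distance from $K\setminus K^j$. Let $n_0$ be the total number of these sets. Apply Theorem~\ref{T:weight} in each $U^j$ with $\eps/n_0$ in place of $\eps$. This defines $\varphi$ on $K$, and \eqref{e:Phi} holds. We extend $\varphi$ to $M$ as before.

For small $\delta$, both ends of any step of positive weight lie in a common set $V$. By Theorem~\ref{T:conv} applied in $U^j$, we may also assume that the weight of any chain contained in one of the sets $V$ is at most the increment of $f$ along it plus $2\eps/n_0$.

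Consider now any chain. Take its first step of positive weight, and a set $V$ containing this step. The part of the chain from the beginning of this step to its last point in $V$ lies in $V$, by causal convexity. Repeat the procedure on the rest of the chain. No set $V$ is used twice, so the whole weight is carried by at most $n_0$ nonoverlapping parts. Adding the estimates for these parts, and using the monotonicity of $f$ between them, gives \eqref{e:conv}.
\end{proof}

\subsection{Two examples}

\begin{remark}\label{r:cantor}
In general one cannot take $f_n=f$ in Theorem~\ref{T:main}. Consider the Minkowski plane with coordinates $(t,x)$ and the Lebesgue measure. Let $C\subset\R$ be compact, nowhere dense and of positive measure, and let $f(t,x)=\Ll^1(C\cap(-\infty,t))$. This function is locally constant on a dense open set, so $\stp f=0$ everywhere. On the other hand, the speed of a causal path is at most the derivative of its time coordinate. The change of variables formula for monotone functions then shows that $\one_C(t)$ is a weak subslope of $f$.
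\end{remark}

\begin{remark}\label{r:fail}
Theorem~\ref{T:main} fails if $\ell$ is only assumed to be Borel and to satisfy \eqref{e:Ha}. Let $M=\R^2$ and $\mm=\Ll^2$. Choose vectors $v_j$, $j\ge1$, which are linearly independent over $\mathbb Q$ and satisfy $|v_j|\le1/j$. For finite sums with nonnegative integer coefficients $k_j$, set
\[
\ell\Big(x,\,x+\sum_jk_jv_j\Big)=\sum_j\frac{k_j}{j},
\]
and set $\ell=-\infty$ on all other pairs. There are only finitely many points between any two causally related points. Hence every causal path has zero speed almost everywhere, and $f=0$ has $|df|=\infty$.

Suppose that Theorem~\ref{T:main} held. Then there would be a causal function $g$ with $0\le g\le1/4$, and a compact set $K\subset\{\stp g>1\}$ with $\Ll^2(B_2\setminus K)\le\frac12\Ll^2(B_1)$, where the balls are centered at the origin. By compactness, for large $j$ we would have $g(x+v_j)-g(x)\ge1/j$ for all $x\in K$. It would follow that
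\[
\tfrac14\Ll^2(B_1)\ge\int_{B_1}\big[g(x+jv_j)-g(x)\big]\,dx\ge\frac1j\sum_{i=0}^{j-1}\Ll^2\big(\{x\in B_1:x+iv_j\in K\}\big)\ge\tfrac12\Ll^2(B_1),
\]
which is impossible.
\end{remark}

\end{document}
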